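\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ef}{\mathbf{e}_\varphi}
\begin{document}

\begin{center}
{\bfseries EXACT BORN--INFELD PARTICLE WITH SINGULAR RING:\\
SPIN, MAGNETIC MOMENT, AND CIRCULAR FREQUENCY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A static Born--Infeld field is considered whose charge $e$ and current are
concentrated on a circle of radius $\rho$. Exact solutions with finite mass $m$,
spin $s$, and magnetic moment $\mu$ are proved to exist when
$\ep=e/(\pi b\rho^2)$ is small, $b$ being Born's field constant. They form a
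branch on which the velocity $v$ of the charge takes all values between zero and a
limit $v_*$, with $1-v_*^2\sim8\ep^2\ln^2\ep$. The same $v$ is the mean
characteristic velocity of waves along the ring, and the frequency $\omega=v/\rho$
obeys $\dd m=\omega\,\dd s$. The formula $\omega=e/2\mu$, found earlier from a
linear approximation, holds at the end of the branch with a relative defect
asymptotic to $4\ep^2\ln^2\ep$.
\end{abstract}

\section{Introduction}

The subject of this work is a field model of a spinning particle: a localized
solution of nonlinear electrodynamics that is singular on a ring. For such a model
Chernitskii \cite{C07} obtained the relation $\omega=e/2\mu$ between the frequency
of a wave running along the ring, the charge, and the magnetic moment. The same
relation follows from $m=\hbar\omega$ and Dirac's value of $\mu$. The field used in
\cite{C07} solves the linear equations, so its mass and spin are infinite, and the
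velocity of the wave is assumed to be that of light.

The ring problem in Born--Infeld theory \cite{BI} goes back to an approximate
computation by Madhava Rao \cite{Rao}; see \cite{K12} for the history. A truncated
series, with parameters fixed numerically, was proposed in \cite{C09}. Charges
smeared around a circle were discussed in \cite{KBG}, linear toroidal waves in
\cite{C11}, and formal series for a related scalar model in \cite{C19}. Existence
theorems are known for small H\"older continuous charges and currents \cite{K11},
for electrostatic fields (for example \cite{BAP,BIMM}), and for magnetostatic fields
with a modified Lagrangian \cite{AM}. We know of no existence proof for a charged
current loop.

Here such a proof is given for the full nonlinear equations. The wave velocity and
the magnetic moment are then calculated from the solution, which gives the frequency
formula together with its leading correction. The results are collected in the
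theorem of Section~\ref{s:main}. As in \cite{C07}, the ring is a prescribed source,
and $\omega$ is defined by the wave velocity and the length of the ring. A
time-periodic solution is not constructed.

The use of extremal surfaces in Born--Infeld electrostatics is classical
\cite{Pryce,Gibbons}. The device of proving conformality through a holomorphic
quadratic differential is taken from the theory of Plateau's problem \cite{Courant}.

\section{Static Born--Infeld field with spin}

We use Gaussian units with $c=b=1$. The field strengths are
\begin{equation}\label{ham}
\bE=\frac{\p h}{\p\bD},\quad \bH=\frac{\p h}{\p\bB},\qquad
h=\sqrt{1+\bD^2+\bB^2+\bP^2},\quad \bP=\bD\times\bB .
\end{equation}
Equivalently, with $\ell=\sqrt{1-\bE^2+\bB^2-(\bE\cdot\bB)^2}$,
\begin{equation}\label{lag}
\ell\,\bD=\bE+(\bE\cdot\bB)\bB,\qquad \ell\,\bH=\bB-(\bE\cdot\bB)\bE .
\end{equation}
Outside the sources, $\bD$ and $\bB$ have zero divergence and $\bE$ and $\bH$ have
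zero curl. Consequently (see \cite{Brenier}) the stress tensor
\begin{equation}\label{stress}
4\pi\,\mathsf T=(1-h^{-1})\,\mathsf I
+h^{-1}(\bP\otimes\bP-\bD\otimes\bD-\bB\otimes\bB)
\end{equation}
has zero divergence.

In cylindrical coordinates $(r,\varphi,z)$ let the fields be axisymmetric, without
azimuthal components. Then there are flux functions $u$ (possibly many-valued) and
$a$ with
\begin{equation}\label{flux}
(D_r,D_z)=(u_z,-u_r)/r,\qquad (B_r,B_z)=(-a_z,a_r)/r .
\end{equation}
The energy density is $(h-1)/4\pi$ and the momentum density is $\bP/4\pi$. Since
$r^2P_\varphi=u_ra_z-u_za_r$, the mass and the spin are
\begin{equation}\label{ms}
m=\frac12\int r\,(h-1)\,\dd r\wedge\dd z,\qquad s=\frac12\int\dd u\wedge\dd a .
\end{equation}

On the meridian half-plane introduce the metric
\[
G=\dd r^2+\dd z^2+r^{-2}(\dd u^2+\dd a^2).
\]
Its determinant is $h^2$. Hence the derivative of $h$ with respect to $\nabla u/r$
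is $hG^{-1}\nabla u/r$, and likewise for $a$. In terms of the Hodge star of $G$,
relations (\ref{ham}) become
\begin{equation}\label{hodge}
\bE\cdot\dd\mathbf l=-r^{-1}*\dd u,\qquad \bH\cdot\dd\mathbf l=r^{-1}*\dd a .
\end{equation}
The field equations say that these two forms are closed. Thus the graph of $(u,a)$
is a surface of stationary area in the metric
\begin{equation}\label{four}
r\,(\dd r^2+\dd z^2)+r^{-1}(\dd u^2+\dd a^2).
\end{equation}

\section{Configuration with singular ring}\label{s:ring}

The equations are invariant under dilations, so we put $\rho=1$ until
Section~\ref{s:main}. Let $\zeta=r-1+iz$, so that the ring $\Gamma$ is $\zeta=0$.
Let $R$ be the distance from the origin.

By a \emph{ring solution} we mean a $C^1$ solution of the form (\ref{flux}) outside
$\Gamma$, with $\bE=-\nabla\phi$ and $\bB={\rm curl}(a\,\ef/r)$, which has two
further properties.
\begin{itemize}
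\item At infinity $\phi=O(R^{-1})$, $a/r=O(R^{-2})$, $\bE=O(R^{-2})$, and
$\bB=O(R^{-3})$.
\item A punctured neighbourhood of $\zeta=0$ has positively oriented isothermal
coordinates $(\tau,\theta)\in(0,\tau_0)\times\mathbb R/2\pi\mathbb Z$ for $G$. In
them $\zeta,\phi,a$ are $C^2$ up to $\tau=0$, where they take constant values
$0,\phi_\Gamma,a_\Gamma$.
\end{itemize}
In particular the potentials are continuous on the ring. We write $\av{Y}$ for the
mean of $Y$ over $\theta$, and $Y^\perp=Y-\av Y$.

By (\ref{hodge}), $u_\theta=-r\phi_\tau$ and $u_\tau=r\phi_\theta$. The four fields
are integrable near $\Gamma$, because their components multiplied by
$\dd r\wedge\dd z$ are products of forms bounded in $(\tau,\theta)$. Apply Stokes'
theorem with axisymmetric test functions, which suffice by averaging. It shows that
the static equations hold in all space as distributions. The only sources are a
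uniform charge $e$ and a current $I$ on $\Gamma$:
\begin{equation}\label{src}
e=\pi\av{u_\theta},\qquad e\,v=2\pi I=-\pi\av{a_\tau}\qquad(\tau=0).
\end{equation}
We take $e>0$. The second formula defines the velocity $v$ of the charge. The linear
field of \cite{C07} corresponds to $v=1$.

Since $a$ vanishes on the axis and at infinity, Stokes' theorem in (\ref{ms}) gives
\begin{equation}\label{spin}
s=e\,a_\Gamma .
\end{equation}
Here $2\pi a_\Gamma$ is the magnetic flux through the ring. So the familiar angular
momentum of a charge encircling a flux receives no nonlinear correction.

By (\ref{ham}), $\bE=h^{-1}[(1+\bB^2)\mathsf I-\bB\otimes\bB]\bD$, and this matrix
is positive definite. The maximum principle therefore places $\phi$ between $0$ and
$\phi_\Gamma$. Hopf's lemma and $e>0$ then give $u_\theta>0$ at $\tau=0$. On that
circle the equality $G_{\tau\tau}=G_{\theta\theta}$ reads
\begin{equation}\label{bdry}
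|\zeta_\tau|^2+a_\tau^2=u_\theta^2 .
\end{equation}
The meridian block of (\ref{stress}) is $\mathsf I-hG^{-1}$, so the radial component
of ${\rm div}\,\mathsf T=0$ is
\[
\dd\,[\,r(\dd z-*\dd r)\,]=h^{-1}(h-1+\bP^2)\,\dd r\wedge\dd z .
\]
Integration gives the outward force on the ring, summed over its length:
\[
\mathcal F=\pi\av{r_\tau}\big|_{\tau=0}
=\frac12\int\frac{h-1+\bP^2}{h}\,\dd r\,\dd z>0 .
\]
By (\ref{bdry}) the vector $(\av{r_\tau},\av{a_\tau})$ has length at most
$\av{u_\theta}$. Thus every ring solution, whatever its charge, satisfies
\begin{equation}\label{force}
v^2+(\mathcal F/e)^2\le1,\qquad \mathcal F>0 .
\end{equation}
The ring needs a support, and $v=1$ is impossible. We now construct solutions that
come very close to this value.

\section{Two linear problems}\label{s:lin}

Put $\ep=e/\pi$ and $\Lambda=\ln(1/\ep)$. Take a parameter half-plane $x>0$ with
coordinate $w=x-1+iy$, and remove the disc $|w|<\kappa$, where
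\[
\kappa=\ep k/2,\qquad 2\ep\le k\le2,\qquad\text{so that}\quad \ep^2\le\kappa\le\ep .
\]
Call the remaining domain $\Omega$. Rotated about the $y$ axis, it becomes the
exterior of a thin torus. Put
\[
w=\kappa\,\ee^{\tau+i\theta},\quad \p=\tfrac12(\p_\tau-i\p_\theta),\quad
T=\ln(\delta/\kappa),\quad Z=\{0\le\tau\le T\}.
\]
From now on $*$ is the flat star of the $w$ plane. On $Z$ the symbols $\nabla$ and
$\Delta$ refer to $(\tau,\theta)$.

Constants denoted $C_0$ are absolute. We fix $\delta\le1/8$ so that
$C_0\delta\le1/4$ for each of the finitely many such constants below. Constants $C$,
and those in $O(\cdot)$, may depend on $\delta$ but not on $\ep$ or $k$. Finally
$\ep$ is taken small. Note that $\Lambda-C\le T\le2\Lambda$.

Let $[Y]_j(\tau)$ be the $C^{j,1/2}$ norm of $Y$, in the variables $(\tau,\theta)$,
on the part of its domain within distance $1$ of the circle $\tau$. We use the
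standard interior and boundary Schauder estimates \cite{GT}.

\subsection*{The problem for the potentials}

For a pair $U=(f,g)$ on $\Omega$ put
\[
\mathcal LU=\bigl(\dd(x*\dd f),\ \dd(x^{-1}*\dd g)\bigr).
\]
Up to area factors these are the three-dimensional Laplacians of $f$ and of
$g\,\ef/x$. The norm $\|U\|$ is the sum of two parts. The first is $\sup[U]_2$ on
$|w|\le1/2$. The second consists of the three-dimensional weighted $C^{2,1/2}$ norms
on $|w|\ge1/4$, with decay $R^{-1}$ for $f$ and $R^{-2}$ for $g\,\ef/x$, and one more
power for each derivative. A source is measured near the ring by $\sup[\,\cdot\,]_0$
of its coefficient of $\dd\tau\wedge\dd\theta$. Elsewhere it is measured as a
three-dimensional source in $C^{0,1/2}$ with decay $R^{-6}$.

First consider zero Dirichlet data and a source of unit norm. Near the ring the
three-dimensional source is $O(|w|^{-2})$. By the maximum principle, applied to
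Cartesian components, the solution is bounded by the Newtonian potential of the
modulus of the source. That potential is $O(\Lambda^2)$, because
\[
\int_{\kappa<|w'|<1/2}\bigl(1+\bigl|\ln|w-w'|\bigr|\bigr)\frac{\dd^2w'}{|w'|^2}
\le C\Lambda^2\qquad(|w|\le3/4).
\]
This bound gives existence by exhaustion, and the Schauder estimates control the
local norms. To obtain the decay, cut the solution off near the ring and write it as
a Newtonian potential. An azimuthal source has zero integral, which gives the extra
power for $g\,\ef/x$. So $\|U\|\le C\Lambda^2$. Nonzero Dirichlet data reduce to this
case by a cut-off in $0\le\tau\le1$.

Let $U^M$ consist of the Maxwell potential of the charge $\pi$ and the flux function
of the current $1/2$ on the unit circle. Up to a factor this is the field of
\cite{C07}. The logarithmic expansions of the complete elliptic integrals show that
each component is
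\[
\ln(1/|w|)+{\rm const}+O(|w|^{3/4}),
\]
with the same error for derivatives in $(\tau,\theta)$. Subtract the Dirichlet
solution with boundary values $(U^M)^\perp$, and rescale each component by a factor
$1+O(\Lambda^2\kappa^{3/4})$. This produces a pair $U^0$ with $\mathcal LU^0=0$ and
\[
U^0_\theta=0,\quad \av{U^0_\tau}=(-1,-1)\quad(\tau=0),\qquad
\|U^0-U^M\|\le C\Lambda^3\kappa^{3/4}\le\ep^{1/2}.
\]
As $\|U^0\|\le C\Lambda$, multiples of its components can be used to remove the
fluxes of a Dirichlet solution. Thus the problem
\begin{equation}\label{lin1}
\mathcal LU'=\mathcal S,\qquad U'_\theta=0,\quad\av{U'_\tau}=0\quad(\tau=0)
\end{equation}
has a solution with $\|U'\|\le C\Lambda^3\|\mathcal S\|$. It is unique, since each
component of a homogeneous solution is a multiple of that of $U^0$ and has zero flux.

\subsection*{The problem on the cylinder}

Let $\Pi_+$ and $\Pi_-$ be the projections on the modes $\ee^{in\theta}$ with $n\ge1$
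and $n\le0$. For a complex function $Y$ on $Z$ consider
\begin{equation}\label{lin2}
\Delta Y=S,\qquad Y|_{\tau=0}=0,\qquad
\Pi_+(Y-p)=\Pi_-(\pb Y-q)=0\quad(\tau=T).
\end{equation}
For $n\le0$ the last condition is $Y_n'+|n|Y_n=2q_n$. Uniqueness is therefore seen
mode by mode. The solution exists and satisfies
\begin{align}
\av Y'(\tau)&=2\av q-\int_\tau^T\av S\,\dd t,\label{mean}\\
[Y^\perp]_2(\tau)&\le C_0\int_0^T\ee^{-|\tau-t|}[S^\perp]_0(t)\,\dd t
+C_0\,\ee^{\tau-T}\bigl(\|p\|_{C^{2,1/2}}+\|q\|_{C^{1,1/2}}\bigr).\label{perp}
\end{align}
Formula (\ref{mean}) is an integration. For (\ref{perp}), extend $S^\perp$ by
reflection and cut-off, and convolve it with
$-\sum_{n\ne0}\ee^{-|n\tau|+in\theta}/(4\pi|n|)$. This kernel is locally integrable
and decays like $\ee^{-|\tau|}$, so the Schauder estimates give the first term. The
boundary values are then corrected by sums of $\ee^{-|n|\tau+in\theta}$ and of
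$\ee^{-|n|(T-\tau)+in\theta}$. For one end alone the correction involves only the
multipliers $\Pi_\pm$ and $1/|n|$. By Privalov's theorem on conjugate functions, the
former preserve H\"older classes and the latter gains one derivative. The coupling
between the ends is $O(\ee^{-T})$ and is removed by a Neumann series.

In particular, with $\|Y\|_Z=\sup[\nabla Y]_1$ and $p=0$,
\begin{equation}\label{ell1}
\|Y\|_Z\le C_0\int_0^T[S]_0\,\dd t+C_0\|q\|_{C^{1,1/2}} .
\end{equation}

\section{Nonlinear problem for a thin ring}\label{s:nonlin}

The inductions are unbounded at the ring, so the nonlinearity is not small there. We
therefore treat the position $\zeta$ as an unknown function of $w$. Put
\[
\phi=\ep f,\qquad a=\ep v\,g,\qquad \nu=v^2,\qquad U=U^0+U',
\]
and on $Z$
\[
\zeta=w-\kappa^2/\bar w+\eta=\ep k\sinh\tau\;\ee^{i\theta}+\eta,\qquad
r=1+{\rm Re}\,\zeta .
\]
The explicit term describes a straight line charge moving along itself. Only $\nu$
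will enter the equations, and for the present it may have either sign.

Fix a linear extension operator $\mathcal E$ from $T-1\le\tau\le T$ to
$\tau\ge T-1$. It is to be bounded in $C^{1,1/2}$ and $C^{2,1/2}$, with values
vanishing for $\tau\ge T+1/2$. Extend $\zeta-w$ to $\Omega$ by $\mathcal E$. Then
$\zeta=w$ for $|w|\ge1/4$. For the small $\eta$ considered below, $\zeta$ is a
diffeomorphism close to the identity on $\tau\ge T-1$.

We need two expressions for the forms $\alpha=\dd u/\ep$ and
$\beta=\bH\cdot\dd\mathbf l/(\ep v)$. On $Z$ put
\[
\alpha^{\rm in}=-r*\dd f,\qquad \beta^{\rm in}=r^{-1}*\dd g .
\]
For $\tau\ge T-1$, regard $\phi$ and $a$ as functions of $(r,z)$, compute $\bE$ and
$\bB$, and obtain $\bD$ and $\bH$ from (\ref{lag}). Put
\[
\alpha^{\rm out}=r(D_r\dd z-D_z\dd r)/\ep,\qquad
\beta^{\rm out}=(H_r\dd r+H_z\dd z)/(\ep v).
\]
By (\ref{lag}) these depend on $\ep$ and $v$ only through $\ep^2$ and $\nu$, and
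analytically so. For $\ep=0$ and $\zeta=w$ they equal $-x*\dd f$ and
$x^{-1}*\dd g$. Define
\begin{equation}\label{glue}
\alpha=\alpha^{\rm in}\ \text{ on } Z,\qquad
\alpha=\alpha^{\rm out}+\mathcal E(\alpha^{\rm in}-\alpha^{\rm out})
\ \text{ for } \tau\ge T-1,
\end{equation}
and define $\beta$ in the same way. The two definitions agree where both apply.
Finally, on $Z$ put
\[
W=\ep^2\Bigl(|\p f|^2+\frac{\nu|\p g|^2}{r^2}\Bigr),\qquad
Q=r\,\p\zeta\,\p\bar\zeta-\ep^2r(\p f)^2+\frac{\ep^2\nu}{r}(\p g)^2 .
\]
If $\dd u=\ep\alpha^{\rm in}$, then $\p u=i\ep r\,\p f$. So $Q=0$ says exactly that
$(\tau,\theta)$ are isothermal for $G$.

The system to be solved for $(U',\nu,\eta)$ is
\begin{align}
&\dd\alpha=\dd\beta=0\ \text{ in }\Omega,
&&U'_\theta=0,\ \ \av{U'_\tau}=0\ \ (\tau=0),\label{A}\\
&2r\,\p\pb\zeta+\p\zeta\,\pb\zeta+W=0\ \text{ in } Z,
&&\eta=0\ \ (\tau=0),\label{B}\\
&\Pi_+\eta=\Pi_+Q=0\ \ (\tau=T),
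&&\av Q=0\ \ (\tau=0).\label{Cc}
\end{align}
We seek the solution in the ball
\begin{equation}\label{ball}
\|U'\|+|\nu-1+k^2|+\ep^{-5/4}\|\eta\|_Z\le\ep^{1/2},
\end{equation}
among functions that satisfy the boundary conditions in (\ref{A}) and (\ref{B}). In
this ball $[\zeta-w]_2\le C\ep$. Also, on $Z$ and in the norm $[\,\cdot\,]_1$,
\begin{equation}\label{grad}
\nabla f,\ \nabla g=(-1,0)+O\bigl(|w|^{3/4}+\ep^{1/2}\bigr).
\end{equation}

\emph{Equation for $U'$.} Equations (\ref{A}) are problem (\ref{lin1}) with
\[
\mathcal S=\bigl(\dd(\alpha+x*\dd f),\ \dd(x^{-1}*\dd g-\beta)\bigr).
\]
Every term contains a factor $\ep^2$, or $\zeta-w$, or a derivative of $\zeta-w$. For
$|w|\ge1/4$ the sources are, up to sign, ${\rm div}(\bD-\bE)/\ep$ and
${\rm curl}(\bH-\bB)/(\ep v)$. These are regular on the axis and are
$O(\ep^2R^{-7})$. Hence $\|\mathcal S\|\le C\ep$. The Lipschitz constant of
$\mathcal S$ is $C\ep$ in $(U',\nu)$. It is $C\Lambda$ in $\eta$, since
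$[\eta]_2\le C\Lambda\|\eta\|_Z$.

\emph{Equation for $\nu$.} At $\tau=0$ we have
\begin{equation}\label{Qreal}
4Q=|\zeta_\tau|^2-\ep^2f_\tau^2+\ep^2\nu g_\tau^2 .
\end{equation}
So the last condition in (\ref{Cc}) is
\begin{equation}\label{nueq}
\nu=\bigl(\av{f_\tau^2}-\ep^{-2}\av{|\zeta_\tau|^2}\bigr)\big/\av{g_\tau^2}
\qquad(\tau=0).
\end{equation}
Here $\zeta_\tau=\ep k\,\ee^{i\theta}+\eta_\tau$. Also
$\av{f_\tau^2}=1+\av{(f_\tau^\perp)^2}$ with $f^\perp_\tau=O(\ep^{1/2})$, and
likewise for $g$.

\emph{Equation for $\eta$.} We have $\p\zeta=w+\p\eta$ and
$\pb\zeta=\kappa^2/\bar w+\pb\eta$. The condition $\Pi_+Q=0$ is equivalent to
$\Pi_-(\bar Q/\bar w)=0$. Thus $\eta$ must solve (\ref{lin2}) with $p=0$ and
\begin{align}
S&=-\frac2r\bigl(\p\zeta\,\pb\zeta+W\bigr)
=-\frac{2w}{x}\,\pb\eta-\frac2r\bigl(\kappa^2\ee^{2i\theta}+W\bigr)+O(\ep^{11/4}),
\label{S}\\
q&=\pb\eta-\bar Q/\bar w=-({\rm Re}\,w)\,\pb\eta+O(\ep^2).\label{q}
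\end{align}
The errors are meant in $[\,\cdot\,]_0$ and $C^{1,1/2}$ respectively. Since
$|w|=\delta\,\ee^{\tau-T}$, the first terms on the far right contribute at most
$C_0\delta\|\eta\|_Z$ to (\ref{ell1}). All other terms have local size $O(\ep^2)$,
with Lipschitz constants $C\ep^2$ in $(U',\nu)$ and $C\ep$ in $\eta$.

Solving (\ref{lin1}) and (\ref{lin2}) with these data and evaluating (\ref{nueq})
defines a map on the ball. The estimates above give the following bounds for it.
\[
\begin{array}{c|ccc}
\text{component}&\text{size}&\text{Lipschitz in }(U',\nu)&\text{Lipschitz in }\eta\\
\hline
U'&C\ep\Lambda^3&C\ep\Lambda^3&C\Lambda^4\\
\nu-1+k^2&C\ep^{3/4}&C\ep^{1/2}&C\ep^{-1}\\
\eta&C_0\delta\ep^{7/4}+C\ep^2\Lambda&C\ep^2\Lambda&C_0\delta+C\ep\Lambda
\end{array}
\]
In the norm (\ref{ball}) the map sends the ball into the ball of half the radius. Its
Lipschitz constant is at most $C_0\delta+C\ep^{1/4}\le1/2$. Thus
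(\ref{A})--(\ref{Cc}) has exactly one solution in the ball for every $k\in[2\ep,2]$.

This solution is smooth in $k$. Indeed, the domains for nearby $k$ can be identified
by a radial stretching near the inner circle. The coefficients then depend smoothly
on $k$, and the implicit function theorem applies.

It remains to verify conformality. On $Z$, equations (\ref{A}) are
${\rm div}(r\nabla f)=0$ and ${\rm div}(r^{-1}\nabla g)=0$. Together with (\ref{B})
and its conjugate they give
\[
\pb\bigl[r(\p f)^2\bigr]=-|\p f|^2\p r,\qquad
\pb\Bigl[\frac{(\p g)^2}r\Bigr]=\frac{|\p g|^2}{r^2}\,\p r,\qquad
\pb\bigl[r\,\p\zeta\,\p\bar\zeta\bigr]=-W\p r .
\]
Hence $\pb Q=0$, and $Q=\sum Q_n\ee^{n(\tau+i\theta)}$. By (\ref{Cc}), $Q_n=0$ for
$n\ge0$. By (\ref{Qreal}), $Q_{-n}=\bar Q_n$. Thus $Q=0$ on all of $Z$.

\section{Single-valued field and the end of the branch}\label{s:end}

The surface just found represents a field only if $\zeta$ is one-to-one for $\tau>0$.
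Deciding this requires finer estimates.

Let $M=\sup\ee^{-(T-\tau)/4}[\nabla\eta]_1$. By (\ref{S}) and (\ref{q}),
\[
[S]_0\le C_0\delta M\ee^{-3(T-\tau)/4}+C\ep^2,\qquad
\|q\|_{C^{1,1/2}}\le C_0\delta M+C\ep^2 .
\]
Then (\ref{mean}) and (\ref{perp}) give
$[\nabla\eta]_1\le C_0\delta M+C\ep^2(1+T-\tau)$. It follows that $M\le C\ep^2$,
that $q=O(\ep^2)$, and that
\begin{equation}\label{eta1}
[\nabla\eta]_1\le C\ep^2(1+T-\tau).
\end{equation}
Insert (\ref{eta1}) and (\ref{grad}) in (\ref{S}):
\[
S=-\tfrac12\ep^2(1+\nu)-2\kappa^2\ee^{2i\theta}
+O\bigl(\ep^2|w|^{3/4}+\ep^{5/2}\bigr).
\]
Apply (\ref{mean}) and (\ref{perp}) once more, and use $|w|\ge\kappa\ge\ep^2$:
\begin{align}
\av\eta'&=\tfrac12\ep^2(1+\nu)(T-\tau)+O(\ep^2),\label{eta2}\\
[\eta^\perp]_2&\le C\bigl(\kappa^2+\ep^2|w|^{3/4}+\ep^{5/2}\bigr)
\le C\ep^{1/2}|w| .\label{eta3}
\end{align}
Next, $\Delta f=-\nabla r\cdot\nabla f/r$ and $\Delta g=\nabla r\cdot\nabla g/r$.
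Both are $O(|w|+\ep^2\Lambda)$, hence $O(|w|^{3/4})$. The functions $f^\perp$ and
$g^\perp$ vanish at $\tau=0$ and have bounded data at $\tau=T$. So (\ref{perp}) gives
\begin{equation}\label{fperp}
[f^\perp]_2+[g^\perp]_2\le C|w|^{3/4}.
\end{equation}
Since $\kappa^{3/2}\le\ep k^2$, equation (\ref{nueq}) becomes
\begin{equation}\label{nu}
\nu=1-k^2-\tfrac14\ep^2(1+\nu)^2T^2+O\bigl(\ep^{1/2}k^2+\ep^2\Lambda\bigr).
\end{equation}
Thus $\nu(k)$ has a first zero $k_0=1+O(\ep^{1/2})$, and $0<\nu<1$ for $k<k_0$. For
these $k$ we put $v=\sqrt\nu$.

Now consider the Jacobian $J={\rm Im}(\bar\zeta_\tau\zeta_\theta)$. Since
$\eta_\theta=0$ at $\tau=0$, integration of (\ref{eta3}) gives
$\zeta_\theta=i\ep k\sinh\tau\;\ee^{i\theta}\,(1+O(\ep^{1/2}))$. With (\ref{eta2})
and (\ref{eta3}) this yields
\begin{equation}\label{jac}
\frac{J}{\ep^3k\sinh\tau}=\frac k\ep\cosh\tau\,\bigl(1+O(\ep^{1/2})\bigr)
+\frac{1+\nu}2\,(T-\tau)\cos\theta+O(1).
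\end{equation}
The left side extends continuously to $\tau=0$. It is positive on $Z$ when
$3\ep\Lambda\le k<k_0$. When $k\le3\ep\Lambda$ we have $\nu=1+O(\ep^2\Lambda^2)$.
The minimum of (\ref{jac}) over $Z$ then agrees up to $O(1)$ with its value at
$\tau=0$, $\theta=\pi$, and equals
\[
k/\ep-T+O(1)=k/\ep+\ln(k/\ep)-2\Lambda+O(1).
\]
Let $k_*$ be the largest $k<k_0$ at which this minimum vanishes. Then
\begin{equation}\label{kstar}
k_*/\ep=T(k_*)+O(1)=2\Lambda-\ln\Lambda+O(1).
\end{equation}
For $2\ep\le k<k_*-C\ep$ the Jacobian changes sign: the surface folds over on the
inner side of the ring. So (\ref{kstar}) locates the true end of this branch of
fields.

Let $k_*<k<k_0$, so that $J>0$ for $\tau>0$. On the annulus $\kappa\le|w|\le1/4$ the
map $\zeta$ fixes the outer circle and sends the inner one to $0$. By degree, each
point with $0<|\zeta|<1/4$ has exactly one preimage, and points with $|\zeta|>1/4$
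have none. The map is open in the interior, so no interior point goes to the outer
circle. None goes to $0$ either, for then some values taken near the inner circle
would be taken twice. Thus $\zeta$ maps $\{\tau>0\}$ diffeomorphically onto the
meridian half-plane without the ring.

Define $\bD$ and $\bB$ on the image of $Z$ by (\ref{flux}), with
$\dd u=\ep\alpha^{\rm in}$ and $a=\ep vg$. Because $Q=0$ and $J>0$, the star of $G$
is the flat star. So (\ref{hodge}) gives $\bE\cdot\dd\mathbf l=-\ep\,\dd f$ and
$\bH\cdot\dd\mathbf l=\ep v\beta^{\rm in}$. The equivalence of (\ref{ham}) and
(\ref{lag}) now shows that $\alpha^{\rm in}=\alpha^{\rm out}$ and
$\beta^{\rm in}=\beta^{\rm out}$ for $T-1\le\tau\le T$. The correction in
(\ref{glue}) therefore vanishes, and (\ref{A}) are the Born--Infeld equations
everywhere outside $\Gamma$.

Thus each $k\in(k_*,k_0)$ gives a ring solution. By (\ref{src}) its charge is
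$\pi\ep=e$ and its velocity is $v$.

\section{Mass, spin, and magnetic moment}

The region outside $Z$ contributes $O(\ep^2)$ to the mass. On $Z$ the area element of
$G$ is half its trace in $(\tau,\theta)$, and $J=|\p\zeta|^2-|\pb\zeta|^2$. Hence
\[
(h-1)\,\dd r\wedge\dd z=\bigl(2|\pb\zeta|^2+2W\bigr)\,\dd\tau\wedge\dd\theta .
\]
Use (\ref{grad}) and (\ref{eta1}) in (\ref{ms}), and use $g|_{\tau=0}=T+O(1)$ in
(\ref{spin}). This gives
\begin{equation}\label{msT}
m=\frac{e^2}{2\pi}\bigl[(1+v^2)T+O(1)\bigr],\qquad
s=\frac{e^2v}{\pi}\bigl[T+O(1)\bigr].
\end{equation}

The magnetic moment is the dipole coefficient of $\bB$ at infinity. The sources of
${\rm curl}\,\bB$ are the ring current and the magnetization $(\bB-\bH)/4\pi$. The
latter is integrable and is $O(R^{-7})$. So the multipole expansion gives
\[
\mu=\pi I+\frac12\int(B_z-H_z)\,r\,\dd r\wedge\dd z .
\]
Outside $Z$ the integral is $O(\ep^3v)$. On $Z$, by (\ref{flux}) and (\ref{hodge}),
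the integrand is $\dd a\wedge\dd z-\dd r\wedge*\dd a$. Therefore
\[
\frac{2\mu}{ev}=1-\frac2\pi\int_Z
\bigl(g_\tau\,{\rm Re}\,\pb\zeta+g_\theta\,{\rm Im}\,\pb\zeta\bigr)
\dd\tau\,\dd\theta+O(\ep^2).
\]
The term $\kappa^2/\bar w$ of $\pb\zeta$ has zero mean, so it pairs only with
$\nabla g^\perp$. By (\ref{fperp}) it contributes
$O(\kappa^{7/4})=O(\ep^{3/2}k^2)$. In the term $\pb\eta$ we may replace $\nabla g$ by
$(-1,0)$, with an error $O(\ep^2)$ by (\ref{grad}) and (\ref{eta1}). What remains is
$2\,{\rm Re}\av\eta(T)$, and (\ref{eta2}) gives
\begin{equation}\label{mu}
\frac{2\mu}{ev}=1+\tfrac12\ep^2(1+\nu)T^2+O\bigl(\ep^2\Lambda+\ep^{3/2}k^2\bigr).
\end{equation}

\section{About waves along the ring\\ and their circular frequency}

Small perturbations of a Born--Infeld field with unit wave normal $\mathbf n$ have
the characteristic velocities \cite{Brenier}
\[
h^{-1}\Bigl(\bP\cdot\mathbf n\pm
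\sqrt{1+(\bD\cdot\mathbf n)^2+(\bB\cdot\mathbf n)^2}\,\Bigr).
\]
For $\mathbf n=\ef$ these are $(P_\varphi\pm1)/h$. For any ring solution, as
$\tau\to0$,
\[
\frac1h=\frac{J}{G_{\theta\theta}}\to0,\qquad
\frac{P_\varphi}{h}=\frac{u_\tau a_\theta-u_\theta a_\tau}{r^2G_{\theta\theta}}
\to V(\theta)=-\frac{a_\tau}{u_\theta}.
\]
So both velocities tend to the same limit $V(\theta)$. By (\ref{src}), the mean of
$V$ with respect to the electric flux $\dd u$ is exactly $v$. On our branch
$V=v\,g_\tau/f_\tau=v\,(1+O(\ep^{3/4}))$ by (\ref{fperp}), so $V$ hardly depends on
the direction of approach.

Following \cite{C07}, take the wavelength equal to the length of the ring. With the
velocity just found, the circular frequency is
\begin{equation}\label{omega}
\omega=v/\rho .
\end{equation}

This frequency also has an exact dynamical meaning. By (\ref{ms}), $2m$ is the
integral of the area element of the metric (\ref{four}) minus the closed form
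$r\,\dd r\wedge\dd z$. Differentiate it along the branch, denoting $\dd/\dd k$ by a
dot. The surface is stationary, so only boundary terms remain.

Normalize $u=0$ on the axis. Since $e$ is fixed, $\dot u$ is single-valued and
bounded, and $\dot u=\dot a=0$ on the axis. On a large semicircle the integrals of
$\dot u\,\bE\cdot\dd\mathbf l$ and $\dot a\,\bH\cdot\dd\mathbf l$ tend to zero. At
$\tau=0$ we have $\dot\zeta=0$ and $u_\tau=0$. Hence
\[
2\dot m=-\dot a_\Gamma\oint a_\tau\,\dd\theta=2ev\,\dot a_\Gamma .
\]
By (\ref{spin}) this is
\begin{equation}\label{first}
\dd m=\omega\,\dd s .
\end{equation}
It is a classical counterpart of Planck's formula, with the increment of spin in
place of $\hbar$.

\section{The frequency formula\\ for the exact particle solution}\label{s:main}

Multiply (\ref{mu}) by $\nu$ and use (\ref{nu}). The two terms of order $\ep^2T^2$
nearly cancel:
\[
\frac{2\mu\omega}{e}=1-k^2-\tfrac14\ep^2T^2(1-\nu^2)
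+O\bigl(\ep^{1/2}k^2+\ep^2\Lambda\bigr).
\]
On the branch $k>\ep\Lambda$. Hence $\ep^2\Lambda<k^2/\Lambda$, and $1-\nu=O(k^2)$ by
(\ref{nu}). So the right side is $1-k^2(1+O(1/\Lambda))$. At $k=k_*$, formulas
(\ref{nu}) and (\ref{kstar}) give $1-\nu=2k_*^2(1+O(1/\Lambda))$. Restoring $\rho$
and $b$, we have proved the following.

\medskip
\noindent\textbf{Theorem.} {\itshape There is $\ep_0>0$ with the following property.
Let $0<\ep=e/(\pi b\rho^2)<\ep_0$ and $\Lambda=\ln(1/\ep)$. Then the Born--Infeld
equations have a smooth family of ring solutions of charge $e$ and radius $\rho$,
with parameter $k\in(k_*,k_0)$, where
\[
k_*=\ep\,\bigl(2\Lambda-\ln\Lambda+O(1)\bigr),\qquad k_0=1+O(\ep^{1/2}).
\]
Their mass and spin are finite. With $L=\ln(1/(\ep k))$,
\[
m=\frac{e^2}{2\pi\rho}\bigl[(1+v^2)L+O(1)\bigr],\qquad
s=\frac{e^2v}{\pi}\bigl[L+O(1)\bigr].
\]
The velocity $v$ tends to $0$ as $k\to k_0$. It tends to $v_*$ as $k\to k_*$, where
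$1-v_*^2=2k_*^2(1+O(1/\Lambda))$. The frequency $\omega=v/\rho$ satisfies
$\dd m=\omega\,\dd s$ and, uniformly on the family,
\begin{equation}\label{main}
\omega=\frac{e}{2\mu}\Bigl[1-k^2\bigl(1+O(1/\Lambda)\bigr)\Bigr].
\end{equation}
In particular $\omega<e/2\mu$ on the whole family, and in the limit $k\to k_*$
\begin{equation}\label{end}
\omega=\frac{e}{2\mu}\Bigl[1-4\ep^2\Lambda^2
\Bigl(1+O\Bigl(\frac{\ln\Lambda}{\Lambda}\Bigr)\Bigr)\Bigr].
\end{equation}}

Let $\ep\to0$ at the end of the branch. By (\ref{ball}), the normalized field tends,
away from the ring, to the linear field of \cite{C07}. Formula (\ref{end}) tends to
the formula of that work.

The defect can also be expressed through the spin. At the end of the branch
$k_*^2=(L+O(1))\,\ee^{-L}$ and $L=\pi s/e^2+O(1)$. So $1-2\mu\omega/e$ lies between
two positive constant multiples of
\[
\frac{s}{e^2}\,\exp\Bigl(-\frac{\pi s}{e^2}\Bigr).
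\]

Since mass and spin are now finite, the gyromagnetic factor can be found as well.
From (\ref{msT}) and (\ref{mu}),
\[
\frac{2m\mu}{es}=\frac{1+v^2}{2}+O(1/\Lambda).
\]
At the end of the branch $m=s\omega$ and $\mu=es/2m$, up to relative errors
$O(1/\Lambda)$. Thus the relations $m=\hbar\omega$ and $\mu=e\hbar/2m$, taken
separately, correspond to a field spin $\hbar$ rather than $\hbar/2$. The spin
cancels in the quotient that gives $\omega=e/2\mu$.

\section{Conclusions}

Born--Infeld electrodynamics has exact solutions with a singular ring and with finite
mass, spin, and magnetic moment. The charge of a ring solution always moves more
slowly than light. For a thin ring the branch found here ends very near that
velocity, and there $\omega=e/2\mu$ holds with a defect exponentially small in
$s/e^2$. A full particle model would still need a support for the ring, a source of
the Dirac gyromagnetic factor, and an exact time-periodic part.

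\end{document}
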